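\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{cite,enumerate}
\usepackage{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{thm}{Theorem}

\numberwithin{equation}{section}

\begin{document}

\title{\bf Sharp thresholds for reaction-diffusion equations without
  symmetry or non-degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We consider the transition between extinction and ignition for
  reaction-diffusion equations in $\R^N$ with bounded non-negative
  $L^2$ initial data, on which no symmetry or rate of decay is
  imposed. We prove that the transition is sharp for every unbalanced
  bistable nonlinearity in every dimension, and for every ignition
  nonlinearity when $N\ge3$. Nothing is assumed about the stationary
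  solutions. For monostable nonlinearities, and for ignition
  nonlinearities with $N\le2$, the transition is sharp whenever
  $sf'(s)/f(s)$ has a finite or infinite limit at the onset of the
  reaction. For compactly supported data and $N\ge3$ this condition is
  not needed. We also show, for bistable nonlinearities and, when
  $N\ge3$, for ignition and Sobolev supercritical ones, that the
  threshold solution resolves into finitely many ground states.
\end{abstract}

\section{Introduction}

The subject of this paper is the long time behavior of solutions of
\begin{equation}\label{main}
  u_t=\Delta u+f(u),\qquad x\in\R^N,\ t>0,
\end{equation}
with initial data
\begin{equation}\label{initial}
  u(\cdot,0)=\phi\in X:=\{\phi\in L^2(\R^N)\cap L^\infty(\R^N):\ \phi\ge0\}.
\end{equation}
Our standing assumptions are that, for some $\theta_0\in[0,1)$,
\begin{equation}\label{f}
  \begin{gathered}
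    f\in C^1[0,\infty),\qquad f(0)=f(\theta_0)=f(1)=0,\qquad
    \int_0^1f(s)\,ds>0,\\
    f\le0\ \text{ on }[0,\theta_0]\cup(1,\infty),\qquad
    f>0\ \text{ on }(\theta_0,1).
  \end{gathered}
\end{equation}
The nonlinearity is called monostable if $\theta_0=0$. When
$\theta_0>0$, it is called bistable if $f<0$ on $(0,\theta_0)$, and of
ignition type if $f=0$ there. In an increasing family of initial data,
the small members typically give solutions that tend to $0$ and the
large ones give solutions that tend to $1$. The threshold is {\em
  sharp} if at most one member does neither.

The question originates with Kanel' \cite{K}. For $N=1$ sharpness was
proved by Zlato\v{s} \cite{Z} for characteristic functions of
intervals, by Du and Matano \cite{DM} for compactly supported data,
and by Muratov and Zhong \cite{MZ1} for symmetric-decreasing $L^2$
data. Matano and Pol\'a\v{c}ik \cite{MP} treated the bistable case on
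the line for all data vanishing at infinity. See \cite{ADHR} for
recent developments in one dimension.

In higher dimensions, the radial bistable problem was studied by Jones
\cite{J1}. Pol\'a\v{c}ik \cite{P1} proved sharpness for compactly
supported data when $f'(0)<0$, even for time-dependent $f$; see also
Feireisl and Petzeltov\'a \cite{FP}. Under non-degeneracy conditions on
zeros of $f$, convergence to a single equilibrium is known for
compactly supported data \cite{BJP,DP} and for radial data
\cite{P2}. Recently Restrepo \cite{R} obtained convergence and a sharp
threshold for general $H^1$ data with $N\ge3$. His class of
nonlinearities has $f'(0)<0$ and a unique, non-degenerate ground
state, and satisfies further structural conditions. Zhou \cite{Zh}
treated the porous medium equation with an ignition nonlinearity for
radial compactly supported data, assuming for $N\ge3$ that no
non-constant radial stationary solution tends to $\theta_0$. For the
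analogous questions about blow-up, see \cite{QS}.

The work closest to ours is that of Muratov and Zhong \cite{MZ}, who
considered all three types of nonlinearity in all dimensions and
allowed $f'(0)=0$. Their data are radial and non-increasing. When
ground states are present, they assume that the radial ones form a
totally disconnected set. For ignition and monostable $f$ with
$N\ge3$, they also assume that certain stationary solutions have finite
energy. They ask whether the disconnectedness assumption can be
relaxed, and they point out that the case of non-symmetric data
without fast decay is open.

We show that symmetry and these assumptions on the stationary
solutions can all be dropped in the bistable and ignition cases. The
same holds in the monostable case unless $f$ oscillates irregularly at
zero. For such $f$ we still obtain sharpness for compactly supported
data and in all the cases covered by \cite{MZ}. The main new
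estimates are a confinement of the energy to the region
$|x|=o(\sqrt t)$, and a bound on the number of places where the
solution is unstable. The first yields finiteness of the energy of the
limiting profiles. The second yields Gaussian lower bounds for the
linearized equation in the monostable case.

The results are stated in Sec.~\ref{s:state}, and the tools we quote
are collected in Sec.~\ref{s:prelim}. Sec.~\ref{s:ign} characterizes
ignition, and Sec.~\ref{s:lin} reduces sharpness to a statement about
the linearized equation. Threshold solutions are described in
Sec.~\ref{s:gs}. Sharpness is proved in Sec.~\ref{s:bi} for bistable
and ignition nonlinearities and in Sec.~\ref{s:mono} for monostable
ones.

\section{Statement of results}\label{s:state}

We write $u(t)=u(\cdot,t)$ and denote the norm of $L^p(\R^N)$ by
$\|\cdot\|_p$. The energy associated with \eqref{main} is
\[
  E[u]:=\int_{\R^N}e(u)\,dx,\qquad e(u):=\frac12|\nabla u|^2+V(u),
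  \qquad V(s):=-\int_0^sf(\sigma)\,d\sigma .
\]
It is non-increasing along solutions, and we put
$E_\infty:=\lim_{t\to\infty}E[u(t)]$. We also put
$V^\pm:=\max\{\pm V,0\}$ and, for $N\ge3$, $2^*:=2N/(N-2)$. As in
\cite{MZ}, a {\em ground state} is a positive solution of
\begin{equation}\label{stat}
  \Delta v+f(v)=0\qquad\text{in }\R^N
\end{equation}
that tends to zero at infinity and has $|\nabla v|\in L^2$ and
$V(v)\in L^1$.

A solution of \eqref{main}--\eqref{initial} {\em ignites} if
$u(t)\to1$ locally uniformly as $t\to\infty$. It {\em goes extinct} if
$u(t)\to0$ uniformly. If it does neither, it is a {\em threshold
  solution}. Our starting point extends \cite[Theorem 2]{MZ} to
non-symmetric data.

\begin{thm}[Ignition]\label{t:ign}
  Let $\phi\in X$. Then either $u$ ignites and $E_\infty=-\infty$, or
  $\limsup_{t\to\infty}\|u(t)\|_\infty<1$ and $E_\infty\ge0$.
\end{thm}

We call $(\phi_\lambda)_{0\le\lambda\le\lambda^+}\subset X$ a {\em
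  monotone family} if the following conditions hold.
\begin{enumerate}
\item[(P1)] The map $\lambda\mapsto\phi_\lambda$ is continuous into $L^2$.
\item[(P2)] If $\lambda<\lambda'$, then
  $\phi_\lambda\le\phi_{\lambda'}$ and $\phi_\lambda\ne\phi_{\lambda'}$.
\item[(P3)] $\phi_0=0$, and the solution with datum $\phi_{\lambda^+}$ ignites.
\end{enumerate}
The last requirement is met if $E[\phi_{\lambda^+}]<0$. The following
is our main result.

\begin{thm}[Sharp Threshold]\label{t:sharp}
  Let $N\ge1$, let \eqref{f} hold, and assume at least one of the
  following:
  \begin{enumerate}[(a)]
  \item $f(s)<0$ for some $s\in(0,\theta_0)$;
  \item $N\ge3$ and $V^-(s)=o(s^{2^*})$ as $s\to0$;
  \item $\displaystyle\liminf_{s\downarrow\theta_0}sf'(s)/f(s)>1$;
  \item $\theta_0=0$, and there are arbitrarily small $a>0$ such that
    no solution $v\ge0$ of \eqref{stat} has $\sup v=a$.
  \end{enumerate}
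  Let $u_1,u_2$ be the solutions with data $\phi_1,\phi_2\in X$, where
  $\phi_1\le\phi_2$ and $\phi_1\ne\phi_2$. Then
  \begin{equation}\label{dich}
    u_1\text{ goes extinct}\qquad\text{or}\qquad u_2\text{ ignites}.
  \end{equation}
  For every monotone family there is therefore
  $\lambda_*\in[0,\lambda^+)$ such that the solution goes extinct for
  $\lambda<\lambda_*$ and ignites exactly for $\lambda>\lambda_*$. If
  $\theta_0>0$ or (b) holds, then $\lambda_*>0$ and $\lambda=\lambda_*$
  gives a threshold solution.
\end{thm}

Every bistable $f$ satisfies (a). Every ignition $f$ satisfies (b) if
$N\ge3$, and it satisfies (c) if it is convex near $\theta_0$, as is
assumed in \cite{MZ} for $N\le2$. Every monostable $f$ satisfies (d)
if $N\le2$, because bounded superharmonic functions are then constant.
Condition (c) includes $f(s)=s^p-s^q$ for all $1<p<q$ and all $N$. It
also includes the example singled out in \cite{MZ}, in which
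$f(s)=s^{p_S}$ near zero, $p_S=(N+2)/(N-2)$, and the ground states form
a continuum.

\begin{rmk}\label{r:limit}
  Theorem \ref{t:sharp} applies whenever $sf'(s)/f(s)$ has a limit in
  $[-\infty,\infty]$ as $s\downarrow\theta_0$. If $\theta_0>0$, the
  limit must be $+\infty$, since $\log f(s)\to-\infty$. If
  $\theta_0=0$ and the limit is at most $1$, then
  $f(s)\ge cs^{1+2/N}$ near zero, and (d) follows from the
  hair-trigger effect \cite{AW}.
\end{rmk}

The monostable nonlinearities that remain can be treated for more
special data. Following \cite{MZ}, we say that (SD) holds for a
function if it is radial and non-increasing in $|x|$.

\begin{thm}[General Monostable Nonlinearities]\label{t:mono}
  Let $\theta_0=0$, and let $\phi_1\le\phi_2$ be distinct elements of
  $X$. Then \eqref{dich} holds in each of the following cases:
  \begin{enumerate}[(i)]
  \item $\phi_1$ has compact support;
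  \item $\phi_1,\phi_2$ satisfy (SD), and (d) holds when restricted to
    solutions $v$ satisfying (SD).
  \end{enumerate}
\end{thm}

Thus, for $N\ge3$ and compactly supported data, the threshold is sharp
for {\em every} $f$ satisfying \eqref{f}. The hypotheses of
\cite[Theorems 8 and 9]{MZ} imply those of (ii), so Theorems
\ref{t:sharp} and \ref{t:mono} contain all the sharpness assertions of
\cite{MZ}.

We turn to the threshold solution itself. Let $\Upsilon$ be the set of
values $v(0)$ of the ground states satisfying (SD). Hypothesis (TD) of
\cite{MZ} states that $\Upsilon$ is totally disconnected.

\begin{thm}[Threshold Solutions]\label{t:gs}
  Suppose that $f$ is bistable or that (b) holds. Let $\phi\in X$, and
  suppose that $u$ does not ignite. Then
  \begin{equation}\label{Dbound}
    \limsup_{t\to\infty}\|\nabla u(t)\|_2^2\le\max\{N,2\}\,E_\infty,
  \end{equation}
  and $u$ goes extinct if and only if $E_\infty=0$. If $u$ is a
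  threshold solution, then every sequence $t_n\to\infty$ has a
  subsequence along which
  \begin{equation}\label{dec}
    \Big\|u(t_n)-\sum_{j=1}^kv_j(\cdot-x_n^j)\Big\|_\infty\to0,
    \qquad |x_n^i-x_n^j|\to\infty\quad(i\ne j),
  \end{equation}
  where $k\ge1$, the $v_j$ are ground states and
  $|x_n^j|=o(\sqrt{t_n})$. Moreover, $\sum_jE[v_j]\le E_\infty$, with
  equality for at least one sequence. If $\phi$ satisfies (SD), then
  $k=1$ and one can take $x_n^1=0$. If (TD) holds as well, then $u(t)$
  converges uniformly to a ground state $v_*$, and $E_\infty=E[v_*]$.
\end{thm}

For the limit energy, \cite{MZ} gives only $E_\infty\ge E[v_*]$.
Theorem \ref{t:gs} also removes hypothesis (V) from \cite[Theorem
6]{MZ}. Next, let $f(s)=s^p-s^q$ with $p_S<p<q$. As recalled in
\cite{MZ}, $\Upsilon$ is then a single point, although there is a
continuum of decaying stationary solutions. Theorem \ref{t:gs} shows
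that threshold solutions satisfying (SD) converge to the ground state,
as was suspected in \cite{MZ}.

We do not obtain \eqref{dich} from \eqref{f} alone. It remains open for
ignition nonlinearities violating (c) when $N\le2$, and for monostable
ones violating (b)--(d) when $N\ge3$ and the data are not covered by
Theorem \ref{t:mono}. (For compactly supported data on the line,
monotonicity of an ignition nonlinearity near $\theta_0$ suffices
\cite{DM}.) We also do not prove that $k=1$ for non-symmetric data, or
that the limit in Theorem \ref{t:gs} is unique without (TD).

\section{Preliminaries}\label{s:prelim}

We use the following standard facts; see \cite[Proposition 3.1 and
Corollary 3.2]{MZ}. The solution of \eqref{main}--\eqref{initial} is
global and bounded, and $\limsup_{t\to\infty}\|u(t)\|_\infty\le1$. It
satisfies $u\in C((0,\infty);H^2)$, $u_t\in C((0,\infty);H^1)$ and
\begin{equation}\label{diss}
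  \partial_te(u)=\operatorname{div}(u_t\nabla u)-u_t^2,\qquad
  \frac{d}{dt}E[u(t)]=-\|u_t(t)\|_2^2 .
\end{equation}
Property (SD) is preserved. For uniformly bounded data and $t>0$, the
map $\phi\mapsto u(t)$ is continuous from $L^2$ to
$H^1\cap L^\infty$. The functions $u,\nabla u,D^2u,u_t$ are bounded and
uniformly H\"older continuous for $t\ge1$, with bounds depending only
on $f$, $N$ and a bound for $\|\phi\|_\infty$. Finally, $u(x,t)\to0$ as
$|x|\to\infty$, locally uniformly in $t>0$.

A {\em profile} of $u$ is a limit in $C^2_{loc}$ of
$u(x_n+\cdot,t_n)$, where $x_n\in\R^N$ and $t_n\to\infty$. The set
$\Omega(u)$ of profiles is compact in $C^2_{loc}$ and invariant under
translations. Extinction is equivalent to $\Omega(u)=\{0\}$.

Throughout, $\chi\in C_c^\infty(B_2)$ satisfies $0\le\chi\le1$ and
$\chi=1$ on $B_1$, and $\chi_R(x):=\chi(x/R)$. Positive constants
$c,C$ may change from line to line.

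Ground states satisfy the Pohozaev identity \cite[Lemma 3.6]{MZ}
\begin{equation}\label{poh}
  E[v]=\frac1N\|\nabla v\|_2^2 .
\end{equation}
A solution of \eqref{stat} is {\em stable} if
$\int(|\nabla\varphi|^2-f'(v)\varphi^2)\,dx\ge0$ for all Lipschitz
$\varphi$ with compact support, and {\em unstable} otherwise. We need
two known results about stable solutions.

\begin{prop}[\cite{BCN,AC}]\label{p:1d}
  A bounded stable solution of \eqref{stat} with
  $\int_{B_R}|\nabla v|^2dx=O(R^2)$ as $R\to\infty$ is a monotone
  function of $x\cdot\omega$ for some unit vector $\omega$. In
  particular, every ground state is unstable.
\end{prop}

Indeed, stability provides a positive solution $\varphi$ of
$\Delta\varphi+f'(v)\varphi=0$, and the quotients
$\partial_iv/\varphi$ are constant by \cite[Proposition 2.1]{AC}. The
second result is a rescaled consequence of \cite[Theorem 1.2]{CFRS}.

\begin{prop}[\cite{CFRS}]\label{p:cfrs}
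  Let $v\in C^2(B_{2R})$ be a stable solution of $-\Delta v=g(v)$ in
  $B_{2R}$, where $g\ge0$ is locally Lipschitz. Then, with $C$
  depending only on $N$,
  \[
    \int_{B_R}|\nabla v|^2dx\le
    CR^{N-2}\Big(R^{-N}\int_{B_{2R}}|v|\,dx\Big)^2 .
  \]
\end{prop}

Finally, suppose that $E_\infty>-\infty$. Then
\begin{equation}\label{slow}
  \int_1^\infty\|u_t(t)\|_2^2\,dt<\infty,\qquad
  \|u_t(t)\|_\infty\to0,\qquad \|u(t)\|_2^2=o(t).
\end{equation}
The first assertion follows from \eqref{diss}, and the second from the
first and the uniform continuity of $u_t$. For the third, use
$\|u(t)\|_2\le\|u(T)\|_2+\sqrt t\,(E[u(T)]-E_\infty)^{1/2}$ with $T$
large. It follows that all profiles solve \eqref{stat}. Also, if
$u(x_n+\cdot,t_n)\to v$, then $u(x_n+\cdot,t_n+\tau)\to v$ in
$C^2_{loc}$, uniformly for bounded $\tau$.

\section{Ignition: Proof of Theorem \ref{t:ign}}\label{s:ign}

We combine the weighted energy of \cite{M,MZ} with the reflection
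argument used by Jones \cite{J2}.

\begin{lemma}\label{l:neg}
  Let $\psi\in H^1$ satisfy $E[\psi]<0$ and $0\le\psi\le u(T)$ for some
  $T\ge0$. Then $u$ ignites and $E_\infty=-\infty$.
\end{lemma}

\begin{proof}
  Replacing $\psi$ by $\chi_R\min\{\psi,1\}$ with $R$ large, we may
  assume that $\psi\le1$ and that $\psi$ is supported in a ball
  $B_{R_0}$. Let $U$ be the solution with datum $\psi$. By comparison
  and \eqref{slow}, it suffices to show that $U$ ignites and that
  $\liminf_{t\to\infty}\|U(t)\|_2^2/t>0$. For this purpose we may assume
  $\theta_0>0$. Otherwise we replace $f$ by a slightly smaller
  ignition nonlinearity for which $\psi$ still has negative energy.

  Fix $c>0$ so small that
  $\Phi_c[\psi]:=\int e^{cx_N}e(\psi)\,dx<0$. Choose
  $\theta\in(\theta_0,1)$ with $V(s)+c^2s^2/8\ge0$ on $[0,\theta]$. The
  functional $\Phi_c$ is non-increasing along $U$ in the frame moving
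  with speed $c$ in the direction $x_N$, and
  $\int e^{cx_N}|\nabla U|^2dx\ge\frac{c^2}4\int e^{cx_N}U^2dx$
  \cite[Sec.~2 and Lemma 3.9]{MZ}. Hence
  \[
    0>\Phi_c[\psi]\ge\int e^{c(x_N-ct)}\Big(\frac{c^2}8U^2+V(U)\Big)dx
    \ge V(1)\int_{\{U(t)>\theta\}}e^{c(x_N-ct)}dx .
  \]
  For large $t$, the set $\{U(t)>\theta\}$ is therefore not contained
  in $B_{ct/2}$.

  If $|x'|\ge|x|+2R_0$, the hyperplane bisecting the segment $[x,x']$
  leaves $B_{R_0}$ on the side of $x$. Comparing $U$ with its
  reflection gives $U(x,t)\ge U(x',t)$. Thus $U(t)>\theta$ on
  $B_{ct/3}$ for large $t$, which gives the bound on $\|U(t)\|_2$.
  Moreover, every locally uniform limit of $U(x,t_n+t)$ with
  $t_n\to\infty$ is a solution on $\R^N\times\R$ with values in
  $[\theta,1]$. It equals $1$ by comparison with $y'=f(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ign}]
  Since $V(1)<0$, there is a compactly supported Lipschitz function
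  $\psi\ge0$ with $\max\psi<1$ and $E[\psi]<0$. If $1\in\Omega(u)$, a
  translate of $\psi$ lies below some $u(T)$, and Lemma \ref{l:neg}
  gives the first alternative. If $1\notin\Omega(u)$, then $u$ does not
  ignite, so $E_\infty\ge0$ by the same lemma. The profiles then solve
  \eqref{stat}, and by the strong maximum principle none of them takes
  the value $1$. Hence $\limsup\|u(t)\|_\infty<1$.
\end{proof}

We record for repeated use that a solution which does not ignite
satisfies \eqref{slow} and
\begin{equation}\label{below}
  E[\psi]\ge0\qquad\text{whenever }\psi\in H^1\text{ and }
  0\le\psi\le u(t)\text{ for some }t.
\end{equation}

\section{The linearized equation}\label{s:lin}

As in \cite{P1}, sharpness will come from the growth of positive
solutions of
\begin{equation}\label{lin}
  w_t=\Delta w+f'(u)w .
\end{equation}
We first obtain an upper bound by averaging over a parameter, in the
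spirit of Struwe's monotonicity trick.

Suppose that \eqref{dich} fails. For $\mu\in[0,1]$, let $u^\mu$ be the
solution with datum $\phi_1+\mu(\phi_2-\phi_1)$. By comparison, each
$u^\mu$ is a threshold solution. Since $f\in C^1$, the derivative
$w^\mu:=\partial_\mu u^\mu$ exists. It is the solution of \eqref{lin}
with $u=u^\mu$ and datum $\phi_2-\phi_1$ that is bounded on bounded time
intervals. In particular $w^\mu>0$ for $t>0$, and
\begin{equation}\label{avg}
  \int_0^1w^\mu(x,t)\,d\mu=u_2(x,t)-u_1(x,t)\le C .
\end{equation}
By Tonelli's theorem, $w^\mu(x,t)(|x|+t)^{-N-2}$ is integrable over
$\R^N\times(1,\infty)$ for almost every $\mu$. The local estimate
$w(x,t)\le C\int_{t-1}^t\int_{B_1(x)}w$ then gives the following.

\begin{lemma}\label{l:poly}
  If \eqref{dich} fails, then for some $\mu$ the threshold solution
  $u=u^\mu$ and the positive solution $w=w^\mu$ of \eqref{lin} satisfy
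  \begin{equation}\label{poly}
    w(x,t)\le C(|x|+t)^{N+2}\qquad\text{for }t\ge2 .
  \end{equation}
\end{lemma}

In the next two lemmas, $u$ is a solution that does not ignite and $w$
is a positive solution of \eqref{lin}.

\begin{lemma}\label{l:amp}
  Let $u(x_n+\cdot,t_n)\to v$, where $t_n\to\infty$ and $v$ is
  unstable. For every $y\in\R^N$ and $M>0$ there is $\tau\ge1$ such that
  $w(x_n,t_n)\ge Mw(x_n+y,t_n-\tau)$ for all large $n$.
\end{lemma}

\begin{proof}
  For some $R$, the first Dirichlet eigenvalue $-2\nu$ of
  $-\Delta-f'(v)$ in $B_R$ is negative. Let $\varphi$ be the positive
  eigenfunction with maximum $1$, and fix $\tau\ge1$. By the Harnack
  inequality,
  \[
    w(x_n+x,t_n-\tau+1)\ge c\,w(x_n+y,t_n-\tau)\qquad\text{for }x\in B_R
  \]
  and large $n$, with $c$ independent of $n$ and $\tau$. For large $n$
  we also have $f'(u(x_n+x,t))\ge f'(v(x))-\nu$ on
  $B_R\times[t_n-\tau,t_n]$. Comparison with a multiple of
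  $e^{\nu t}\varphi$ yields
  \[
    w(x_n,t_n)\ge c\,\varphi(0)e^{\nu(\tau-1)}w(x_n+y,t_n-\tau).
  \]
  It remains to take $\tau$ large.
\end{proof}

\begin{lemma}\label{l:chain}
  Let $a>0$ be such that $\|u(t)\|_\infty\ge a$ for arbitrarily large
  $t$. Suppose that every $v\in\Omega(u)$ with $v(0)\ge a$ is unstable
  and has $\sup v>a$. Then \eqref{poly} is false.
\end{lemma}

\begin{proof}
  We claim that there is an integer $n$ with the following property.
  For each $(x,t)$ with $t\ge n+1$ and $u(x,t)\ge a$, there is
  $(x',t')$ such that
  \[
    |x-x'|\le n,\qquad 1\le t-t'\le n,\qquad u(x',t')\ge a,\qquad
    w(x,t)\ge2w(x',t').
  \]
  Otherwise, choose a counterexample $(x_n,t_n)$ for each $n$. Along a
  subsequence, $u(x_n+\cdot,t_n)\to v$ with $v(0)\ge a$. Pick $y$ with
  $v(y)>a$, and take $\tau$ from Lemma \ref{l:amp} with $M=2$. For large
  $n$, the point $(x_n+y,t_n-\tau)$ has all four properties, a
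  contradiction.

  Start from $(x,t)$ with $u(x,t)\ge a$, and iterate the claim until
  the time falls into $[1,n+1)$. This takes between $(t-n-1)/n$ and $t$
  steps, and it ends in the compact set $\{u\ge a,\ 1\le t\le n+1\}$.
  Hence $|x|\le C+nt$ and $w(x,t)\ge c\,2^{t/n}$. Since $t$ can be
  arbitrarily large, \eqref{poly} fails.
\end{proof}

\section{Threshold solutions: Proof of Theorem \ref{t:gs}}\label{s:gs}

In this section $f$ is bistable or satisfies (b). Put
$D(t):=\|\nabla u(t)\|_2^2$ and
\[
  A(r,t):=\int_{|x|>r}e(u)\,dx,\qquad
  A^+(r,t):=\int_{|x|>r}\Big(\frac12|\nabla u|^2+V^+(u)\Big)dx .
\]
There is $\eps_0>0$, depending only on $f$, $N$ and a bound for
$\|\phi\|_\infty$, such that for $r\ge0$ and $t\ge1$
\begin{equation}\label{coerc}
  A^+(r,t)\le\eps_0\quad\Longrightarrow\quad
  \tfrac12A^+(r,t)\le A(r,t)\le A^+(r,t).
\end{equation}
Indeed, under (b) we have $V^-(s)\le Cs^{2^*}$. The constant in the
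Sobolev inequality on $\{|x|>r\}$ is independent of $r$ by scaling, so
$\int_{|x|>r}V^-(u)\,dx\le C(A^+)^{2^*/2}$. In the bistable case,
suppose that $u>\theta_0$ somewhere in $\{|x|>r\}$. Then
$u(x_0,t)=\theta_0$ for some $|x_0|>r$. By the gradient bound,
$V(u)\ge V(\theta_0)/2$ on a ball of fixed radius about $x_0$, at least
half of which lies in $\{|x|>r\}$. So if $A^+$ is small, then
$u\le\theta_0$ in $\{|x|>r\}$, and $A=A^+$.

For the rest of the section, $u$ does not ignite. We first confine the
energy by following the radius outside which a small fixed amount of
it lies.

\begin{lemma}\label{l:conf}
  For every $\sigma>0$ we have $A^+(\sigma\sqrt t,t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
  Let $0<6\eps\le\eps_0$. Let $\Theta$ be smooth and non-decreasing,
  with $\Theta=0$ on $(-\infty,\eps]$ and $\Theta=1$ on
  $[2\eps,\infty)$. For $r>0$ and $t>1$ define
  \[
    g(r,t):=
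    \begin{cases}
      \Theta(A(r,t))&\text{if }A^+(r,t)<6\eps,\\
      1&\text{if }A^+(r,t)>4\eps,
    \end{cases}
    \qquad \rho(t):=\int_0^\infty g(r,t)\,dr .
  \]
  The two sets are open, and by \eqref{coerc} the definitions agree on
  their intersection. Also $g=0$ for large $r$, locally uniformly in
  $t$. By \eqref{diss},
  \[
    \partial_tA(r,t)=-\int_{|x|>r}u_t^2\,dx-\int_{|x|=r}u_t\,\partial_ru\,dS
    \le\int_{|x|=r}|u_t||\nabla u|\,dS .
  \]
  The radii with $A^+(r,t)<6\eps$ form a half-line $(r_0,\infty)$, and
  $\int_{|x|>r_0}|\nabla u|^2dx\le12\eps$. Therefore
  \[
    \rho'(t)\le\|\Theta'\|_\infty\int_{|x|>r_0}|u_t||\nabla u|\,dx
    \le C_\eps\|u_t(t)\|_2 .
  \]
  It follows that
  $\rho(t)\le\rho(T)+C_\eps\sqrt t\,(E[u(T)]-E_\infty)^{1/2}$ for
  $t>T>1$, and so $\rho(t)=o(\sqrt t)$. If $A^+(r,t)>4\eps$, then
  $g(\cdot,t)=1$ on $(0,r)$, whence $r\le\rho(t)$. Thus
  $A^+(\sigma\sqrt t,t)\le4\eps$ for large $t$.
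\end{proof}

\begin{lemma}\label{l:good}
  There are $s_n\to\infty$ such that
  $\sqrt{s_n}\,\|u_t(s_n)\|_2\to0$ and $D(s_n)\to NE_\infty$.
\end{lemma}

\begin{proof}
  Times with the first property exist by \eqref{slow}. Let
  $Y(x):=\chi_{\sqrt t}(x)\,x$. Multiplying \eqref{main} by
  $Y\cdot\nabla u$ and integrating, we get
  \[
    \int u_t\,Y\cdot\nabla u\,dx
    =\int\Big(e(u)\operatorname{div}Y
    -\sum_{i,j}\partial_iY_j\,\partial_iu\,\partial_ju\Big)dx .
  \]
  The matrix $(\partial_iY_j)$ is bounded uniformly in $t$ and is the
  identity in $B_{\sqrt t}$. Lemma \ref{l:conf} and \eqref{coerc} give
  \[
    |NE[u(t)]-D(t)|\le2\sqrt t\,\|u_t(t)\|_2\sqrt{D(t)}+o(1),
  \]
  which implies the second property.
\end{proof}

The next lemma is a decomposition of concentration-compactness type;
compare \cite{FP}.

\begin{lemma}\label{l:dec}
  Let $t_n\to\infty$ and $D(t_n)\to M<\infty$. There is $a>0$, depending
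  only on $f$, $N$ and an upper bound for $M$, such that every non-zero
  limit of translates of $u(t_n)$ is a ground state with maximum larger
  than $a$. Along a subsequence, \eqref{dec} holds with $k\ge0$ ground
  states, and
  \begin{equation}\label{split}
    M=N\sum_jE[v_j]+\alpha,\qquad
    E_\infty=\sum_jE[v_j]+\frac\alpha2+\beta
  \end{equation}
  for some $\alpha,\beta\ge0$.
\end{lemma}

\begin{proof}
  We first show that $\int|V(u(t_n))|\,dx$ is bounded, and that so is
  $|\{u(t_n)>\eta\}|$ for each $\eta>0$. Under (b), this follows from the
  Sobolev inequality and the bound on $E$. In the bistable case, take
  $\theta_1\in(\theta_0,1)$ with $V(\theta_1)>0$. By Theorem
  \ref{t:ign} and \eqref{slow}, we have $-\Delta u=f(u)-u_t\ge c$ on
  $\{u>\theta_1\}$ for large $t$. Testing with $(u-\theta_1)^+$ gives
  $c\int(u-\theta_1)^+dx\le D$. Since $V^-(s)\le C(s-\theta_1)^+$, this
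  bounds $\int V^-(u(t_n))\,dx$, and then also $\int V^+(u(t_n))\,dx$.
  The bound on the measure follows because
  $V^+(s)+(s-\theta_1)^+>0$ for $s>0$.

  Consequently, a non-zero limit $v$ of translates is a ground state
  with $\|\nabla v\|_2^2\le M$. In the bistable case
  $\max v\ge\theta_0$, and we take $a=\theta_0/2$. Under (b), put
  $\kappa(\eta):=\sup_{0<s\le\eta}V^-(s)/s^{2^*}$. By \eqref{poh} and the
  Sobolev inequality,
  \begin{equation}\label{gap}
    \frac{N-2}{2N}\|\nabla v\|_2^2=-\int V(v)\,dx
    \le C\kappa(\max v)\|\nabla v\|_2^{2^*}.
  \end{equation}
  As $\kappa(\eta)\to0$ for $\eta\to0$, this provides $a$.

  By the gradient bound and the bound on $|\{u(t_n)>a/2\}|$, the set
  $\{u(t_n)\ge a\}$ is covered by a bounded number of unit balls with
  centers in it. Pass to a subsequence, and keep one center from each
  group that stays at bounded mutual distance. We obtain mutually
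  diverging points $x_n^1,\dots,x_n^k$ such that
  $u(x_n^j+\cdot,t_n)$ converges to a ground state $v_j$. If $y_n$ moves
  away from all the $x_n^j$, then every limit of $u(y_n+\cdot,t_n)$ is
  at most $a$, and hence is zero. This proves \eqref{dec}.

  Let $\Gamma_{n,R}:=\R^N\setminus\bigcup_jB_R(x_n^j)$, and define
  \[
    \alpha:=\lim_{R\to\infty}\lim_{n\to\infty}
    \int_{\Gamma_{n,R}}|\nabla u(t_n)|^2dx,\qquad
    \beta:=\lim_{R\to\infty}\lim_{n\to\infty}
    \int_{\Gamma_{n,R}}V(u(t_n))\,dx .
  \]
  These limits exist because the integrals over $\R^N$ and over the
  balls converge, and \eqref{poh} gives \eqref{split}. In the same
  iterated limit, $\eta_{n,R}:=\sup_{\Gamma_{n,R}}u(t_n)$ tends to zero.
  The integral of $V^-(u(t_n))$ over $\Gamma_{n,R}$ is then eventually
  zero in the bistable case, and it is at most $C\kappa(\eta_{n,R})$
  under (b). Hence $\beta\ge0$.
\end{proof}

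\begin{proof}[Proof of Theorem \ref{t:gs}]
  By \eqref{split}, every finite limit point of $D(t)$ as $t\to\infty$
  is at most $\max\{N,2\}E_\infty$. Lemma \ref{l:good} provides one such
  limit point. Since $D$ is continuous, \eqref{Dbound} follows from the
  intermediate value theorem. Lemma \ref{l:dec} thus applies to a
  subsequence of any $t_n\to\infty$, always with the same $a$. In
  particular,
  \begin{equation}\label{allgs}
    \text{every non-zero }v\in\Omega(u)\text{ is a ground state with }\max v>a .
  \end{equation}
  So the continuous function $\|u(t)\|_\infty$ has no limit point in
  $(0,a]$. Unless $u$ goes extinct, it follows that $k\ge1$ for every
  sequence. The bound $|x_n^j|=o(\sqrt{t_n})$ follows from Lemma
  \ref{l:conf}, and $\sum_jE[v_j]\le E_\infty$ from \eqref{split}.

  Along the times $s_n$ we have $M=NE_\infty$, and \eqref{split} gives
  $(N-2)\alpha+2N\beta=0$. If $N\ge3$, then $\alpha=\beta=0$. If $N\le2$,
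  we test \eqref{main} with $\min\{u,\eta\}$ and obtain
  \[
    \int_{\{u<\eta\}}|\nabla u|^2dx\le
    C\eta\,|\{u>\theta_0\}|+\|u_t\|_2\|u\|_2 .
  \]
  The last term tends to zero along $s_n$, so $\alpha\le C\eta$ for all
  $\eta>0$. Again $\alpha=\beta=0$. Thus $E_\infty=\sum_jE[v_j]$ along a
  subsequence of $s_n$. Since ground states have positive energy,
  extinction is equivalent to $E_\infty=0$.

  Now let $u$ be a threshold solution satisfying (SD). A profile taken
  along $|x_n|\to\infty$ is a monotone function of one variable, so it
  is not a ground state. Hence $k=1$ and we may take $x_n^1=0$. The
  limit points of $u(0,t)$ then form an interval in $\Upsilon$, which is
  a single point under (TD). A radial solution of \eqref{stat} is
  determined by its value at the origin. Therefore $u(t)\to v_*$
  uniformly, and $E_\infty=E[v_*]$.
\end{proof}

\section{Bistable and ignition nonlinearities: Proof of Theorem
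  \ref{t:sharp}, first part}\label{s:bi}

\begin{proof}[Proof of \eqref{dich} when $\theta_0>0$ or (b) holds]
  Suppose that \eqref{dich} fails, and take $u,w$ from Lemma
  \ref{l:poly}. Under (b), Lemma \ref{l:chain} applies by \eqref{allgs}
  and Proposition \ref{p:1d}, and it contradicts \eqref{poly}. It
  remains to consider $\theta_0>0$ and $N\le2$. Every threshold solution
  then has $\|u(t)\|_\infty>\theta_0$ for all $t$, since otherwise it
  would eventually be a subsolution of the heat equation.

  Assume (a), so that $V(\theta_0)>0$. The constant $\theta_0$ is not a
  profile. Indeed, suppose that $u(x_n+\cdot,t_n)\to\theta_0$, and put
  $\psi_n:=u(t_n)\min\{1,(|x-x_n|-R)^+\}$. For large $R$,
  \[
    \limsup_{n\to\infty}E[\psi_n]\le E_\infty-V(\theta_0)|B_R|+CR^{N-1}<0,
  \]
  contrary to \eqref{below}. Now let $v\in\Omega(u)$ with
  $v(0)\ge\theta_0$. As $v\not\equiv\theta_0$, the strong maximum
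  principle gives $\sup v>\theta_0$. If $v$ were stable, it would be a
  monotone function of one variable, by Proposition \ref{p:1d} and
  because $N\le2$. The constant $\sup v$ would then be a profile, and
  hence a zero of $f$ in $(\theta_0,1)$, which is impossible. So Lemma
  \ref{l:chain} applies with $a=\theta_0$ and gives a contradiction.

  If (a) fails, then $f$ is of ignition type and (c) holds. Here we use
  an affine comparison of the kind introduced by Zlato\v{s} \cite{Z}.
  The profiles of $u_1$ and $u_2$ are bounded and superharmonic, hence
  constant. Therefore $\|u_i(t)\|_\infty\to\theta_0$ for $i=1,2$. Choose
  $\gamma>1$ and $\delta\in(0,1-\theta_0)$ with $sf'(s)\ge\gamma f(s)$ on
  $[\theta_0,\theta_0+\delta]$, and put $b:=\theta_0(1-1/\gamma)$. Then
  $f(s)/(s-b)$ is non-decreasing on $(b,\theta_0+\delta]$. Extend $f$ by
  zero to $s<0$, and take $T>0$ with $u_1\le\theta_0+\delta/2$ for
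  $t\ge T$. For small $\eps>0$, the function
  $\underline u:=u_1+\eps(u_1-b)$ satisfies
  \[
    \underline u_t-\Delta\underline u=(1+\eps)f(u_1)\le f(\underline u)
    \qquad\text{for }t\ge T .
  \]
  The set $\{u_1(T)\ge b\}$ is compact and $u_1(T)<u_2(T)$, so
  $\underline u(T)\le u_2(T)$ if $\eps$ is small. By comparison,
  $\lim\|u_2(t)\|_\infty\ge\theta_0+\eps(\theta_0-b)>\theta_0$, a
  contradiction.
\end{proof}

\begin{proof}[Proof of the assertions on monotone families, given \eqref{dich}]
  By Theorem \ref{t:ign}, ignition means that $E[u(T)]<0$ for some
  $T>0$. By continuous dependence and comparison, the igniting
  parameters form an interval $(\lambda_*,\lambda^+]$. For
  $\lambda<\lambda_*$, extinction follows from \eqref{dich} applied to
  $\phi_\lambda$ and $\phi_{\lambda_*}$.

  The last assertion follows once we know that extinction is an open
  condition in $\lambda$. If $\theta_0>0$, extinction means that
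  $\|u(T)\|_\infty<\theta_0$ for some $T>0$, which is an open condition.
  Under (b), a solution that goes extinct has $E_\infty=0$ and
  $D(t)\to0$ by Theorem \ref{t:gs}, and so $A^+(0,t)\to0$. Given
  $\eps<\eps_0/2$, nearby solutions therefore have $A^+(0,T)<\eps$ for
  some $T\ge1$. By \eqref{coerc} and continuity in $t$, they satisfy
  $A^+(0,t)\le2E[u(t)]<2\eps$ for all $t\ge T$. They do not ignite, and
  their profiles have $\|\nabla v\|_2^2\le4\eps$. For small $\eps$,
  \eqref{allgs} and \eqref{gap} force $v=0$.
\end{proof}

\section{Monostable nonlinearities: Proof of Theorems \ref{t:sharp}
  and \ref{t:mono}}\label{s:mono}

Throughout this section $\theta_0=0$. Equation \eqref{stat} may have
non-constant stable solutions, but they never occur as profiles.

\begin{lemma}\label{l:unst}
  If $u$ does not ignite, then every non-zero $v\in\Omega(u)$ is
  non-constant and unstable.
\end{lemma}

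\begin{proof}
  We have $0<v<1$, so $v$ is superharmonic and non-constant. In
  particular $N\ge3$. Under (b), instability follows from \eqref{allgs}
  and Proposition \ref{p:1d}. Otherwise there are $\sigma_k\downarrow0$
  with $V(\sigma_k)\le-c\sigma_k^{2^*}$. Put
  $R_k:=K\sigma_k^{-2/(N-2)}$. For $K$ large and fixed,
  \[
    E[\sigma_k\chi_{R_k}]\le C\sigma_k^2R_k^{N-2}-c\sigma_k^{2^*}R_k^N
    =CK^{N-2}-cK^N<0 .
  \]
  By \eqref{below}, there is $y_k\in\overline B_{2R_k}$ with
  $v(y_k)\le\sigma_k$. The mean value inequality on $B_{4R_k}(y_k)$ gives
  $\int_{B_{2R_k}}v\,dx\le CR_k^N\sigma_k$. If $v$ were stable,
  Proposition \ref{p:cfrs} would yield
  $\int_{B_{R_k}}|\nabla v|^2dx\le CK^{N-2}$ for all $k$, so
  $|\nabla v|\in L^2$. By Proposition \ref{p:1d}, $v$ would then depend
  on one variable only, and hence be constant.
\end{proof}

\begin{proof}[Proof of \eqref{dich} under (d), and of Theorem \ref{t:mono}(ii)]
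  Suppose that \eqref{dich} fails, and take $u,w$ from Lemma
  \ref{l:poly}. Choose $a<\limsup\|u(t)\|_\infty$ as in (d). By Lemma
  \ref{l:unst}, Lemma \ref{l:chain} applies and contradicts
  \eqref{poly}. In the setting of Theorem \ref{t:mono}(ii), $u$
  satisfies (SD). A profile taken along $|x_n|\to\infty$ is a bounded
  concave function of one variable, hence constant, hence zero. All
  other profiles are translates of solutions satisfying (SD), so the
  same argument applies.
\end{proof}

Without (d), the solution might spend long periods near stationary
solutions of very small amplitude, where Lemma \ref{l:amp} gives no
uniform growth. The two remaining proofs deal with this possibility.

\begin{proof}[Proof of \eqref{dich} under (c)]
  Since (d) holds for $N\le2$, we may assume $N\ge3$. Suppose that
  \eqref{dich} fails, and take $u,w$ from Lemma \ref{l:poly}. Fix
  $\gamma>1$ and $0<\delta<\limsup\|u(t)\|_\infty$ such that
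  \begin{equation}\label{super}
    sf'(s)\ge\gamma f(s)\qquad\text{for }0\le s\le\delta .
  \end{equation}
  Put $K_t:=\{x:u(x,t)\ge\delta\}$ and
  $Q_R:=B_{2R}\times(R^2,2R^2)$.

  \smallskip\noindent{\em Step 1: $E_\infty>0$, and $|K_t|\le C$ for
    large $t$.} We claim that there is an integer $n$ with the following
  property. If $t\ge n$ and $x\in K_t$, then there is a Lipschitz
  function $\zeta$ supported in $B_n(x)$ with
  \[
    0\le\zeta\le u(t),\qquad E[u(t)-\zeta]\le E[u(t)]-1/n .
  \]
  Otherwise, counterexamples $(x_n,t_n)$ produce a profile $v>0$, which
  is unstable by Lemma \ref{l:unst}. Take a compactly supported
  Lipschitz $\varphi\ge0$ with
  $\int(|\nabla\varphi|^2-f'(v)\varphi^2)\,dx<0$. For small $\eps>0$ we
  have $\eps\varphi<v$ and $\int(e(v-\eps\varphi)-e(v))\,dx<0$. By
  convergence in $C^1_{loc}$, the function
  $\zeta=\eps\varphi(\cdot-x_n)$ has the required properties for large
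  $n$, a contradiction.

  By \eqref{below}, $E[u(t)]\ge1/n$ whenever $t\ge n$ and
  $K_t\ne\emptyset$. Hence $E_\infty>0$. The energy decrements of
  functions $\zeta$ with disjoint supports add up. By \eqref{below}
  again, $K_t$ contains at most $nE[u(1)]$ points at mutual distance at
  least $2n$. This bounds $|K_t|$. We fix $T\ge n$ such that $u\le1$ for
  $t\ge T$.

  \smallskip\noindent{\em Step 2: A Gaussian lower bound.} Let $G$ be
  the heat kernel. We claim that
  \begin{equation}\label{gauss}
    w(x,t)\ge c\int G(x-y,t-s)\,w(y,s)\,dy\qquad\text{for all }t>s\ge T .
  \end{equation}
  By the Feynman--Kac formula, the fundamental solution of \eqref{lin}
  equals
  \[
    G(x-y,t-s)\;\mathbb E\exp\int_s^tf'(u(Z_\tau,\tau))\,d\tau,
  \]
  where $Z$ is the Brownian bridge associated with $G$ from $(y,s)$ to
  $(x,t)$. By \eqref{super}, $f'(u(\cdot,\tau))\ge-C\mathbf 1_{K_\tau}$.
  The density of $Z_\tau$ is at most $C\min\{\tau-s,t-\tau\}^{-N/2}$.
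  Step 1 and $N\ge3$ therefore give
  \[
    \int_s^t\mathbb P(Z_\tau\in K_\tau)\,d\tau
    \le2\int_0^\infty\min\{1,C\tau^{-N/2}\}\,d\tau<\infty,
  \]
  and \eqref{gauss} follows from Jensen's inequality.

  Put $m(R):=\inf_{Q_R}w$. For $R^2\ge T$, \eqref{gauss} gives
  $m(2R)\ge cR^{-N}\int_{B_{2R}}w(x,t)\,dx$ for each
  $t\in(R^2,2R^2)$. By \eqref{poly}, $m(R)\le CR^{2N+4}$, so there is an
  unbounded set $\mathcal R$ of radii with $m(2R)\le2^{2N+5}m(R)$. For
  $R\in\mathcal R$, the function $\ell:=\log(w/m(R))$ is non-negative in
  $Q_R$, and
  \begin{equation}\label{ell}
    \int_{B_{2R}}\ell^N\,dx\le N!\int_{B_{2R}}\frac{w}{m(R)}\,dx\le CR^N
    \qquad\text{for }R^2<t<2R^2 .
  \end{equation}

  \smallskip\noindent{\em Step 3:
    $|Q_R\cap\{u\ge\delta\}|=O(\log^2R)$.} Argue as in Lemma
  \ref{l:chain}, using Lemma \ref{l:unst} and Lemma \ref{l:amp} with
  $y=0$. We find $n'$ such that, if $t\ge n'+1$ and $u(x,t)\ge\delta/2$,
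  then $w(x,t)\ge2w(x,t')$ for some $t'\in[t-n',t-1]$. For large $R$,
  \eqref{gauss} and \eqref{poly} give
  \[
    cR^{-N}\le w\le CR^{2N+4}\qquad\text{on }B_{2R}\times(R^2/2,2R^2).
  \]
  Let $L:=C\log R$ with $C$ large, and let $(x,t)\in Q_R$. Iterating the
  doubling inequality shows that $u(x,\cdot)\ge\delta/2$ cannot hold
  throughout $[t-L,t]$. If $u(x,t)\ge\delta$, it follows that
  $\delta^2/4\le L\int_{t-L}^tu_t^2(x,s)\,ds$. Integrating this over
  $Q_R\cap\{u\ge\delta\}$ and using \eqref{slow} bounds the measure of
  that set by $CL^2$.

  \smallskip\noindent{\em Step 4: The energy does not escape.}
  Integrating \eqref{super} gives $sf(s)\ge-(\gamma+1)V(s)$ on
  $[0,\delta]$. With $D=\|\nabla u\|_2^2$ and Step 1, we get for $t\ge T$
  \[
    \frac12\frac{d}{dt}\|u\|_2^2=-D+\int uf(u)\,dx
    \ge\frac{\gamma-1}2D-(\gamma+1)E[u]-C .
  \]
  Hence $\int_T^tD\,ds\le Ct$ by \eqref{slow}. Let $S\ge T$ and
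  $\eps_S:=E[u(S)]-E_\infty$. Multiply the first identity in
  \eqref{diss} by $\chi_R^2$ and use the Cauchy--Schwarz inequality. For
  $S\le t\le2R^2$ this gives
  \[
    \int\chi_R^2\,e(u(t))\,dx\ge
    \int\chi_R^2\,e(u(S))\,dx-\eps_S-C\sqrt{\eps_S}.
  \]
  Choose first $S$ and then $R$ large. Since $V(u)\le0$, we obtain
  \begin{equation}\label{stay}
    \int\chi_R^2|\nabla u(t)|^2dx\ge E_\infty>0
    \qquad\text{for }R^2<t<2R^2 .
  \end{equation}

  \smallskip\noindent{\em Step 5: Conclusion.} We use a parabolic form
  of the classical device of testing stability with the solution
  itself, combined with Moser's logarithmic estimate. Fix a non-zero
  $h\in C_c^\infty(1,2)$, and put
  \[
    \xi:=\chi_R(x)h(t/R^2),\qquad\zeta:=\xi u,\qquad
    I:=\iint|\nabla\zeta|^2,
  \]
  with all double integrals taken over $Q_R$. Let $R\to\infty$ in
  $\mathcal R$. By \eqref{slow}, $\iint u^2=o(R^4)$ and
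  $\iint u_t^2=o(1)$. Therefore
  \begin{equation}\label{errors}
    \iint u^2|\nabla\xi|^2=o(R^2),\qquad\iint u|u_t|=o(R^2),\qquad
    \iint\zeta_t^2=o(1).
  \end{equation}
  In particular, \eqref{stay} gives $I\ge cR^2$.

  Testing \eqref{main} with $\xi^2u$ yields
  \[
    \iint\xi^2uf(u)=I-\iint u^2|\nabla\xi|^2+\iint\xi^2uu_t=I+o(R^2).
  \]
  By \eqref{super} and Step 3, it follows that
  $\iint f'(u)\zeta^2\ge\gamma I-o(R^2)$. On the other hand,
  $\ell_t=\Delta\ell+|\nabla\ell|^2+f'(u)$. Multiplying by $\zeta^2$ and
  integrating by parts, we find
  \[
    -2\iint\zeta\zeta_t\ell
    =\iint|\zeta\nabla\ell-\nabla\zeta|^2-I+\iint f'(u)\zeta^2
    \ge(\gamma-1)I-o(R^2).
  \]
  By the H\"older and Sobolev inequalities and \eqref{ell}, at each time
  \[
    \int\zeta^2\ell^2\,dx\le\|\zeta\|_{2^*}^2\|\ell\|_{L^N(B_{2R})}^2
    \le CR^2\int|\nabla\zeta|^2dx .
  \]
  With \eqref{errors} we obtain $(\gamma-1)I\le o(R)\sqrt I+o(R^2)$.
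  Hence $I=o(R^2)$, contradicting $I\ge cR^2$. This completes the proof
  of Theorem \ref{t:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mono}(i)]
  Suppose that \eqref{dich} fails. It still fails if $\phi_2$ is set to
  zero outside a sufficiently large ball, so we may assume that all
  $u^\mu$ have compactly supported data. Choose $\delta>0$, $x_n$ and
  $t_n\to\infty$ with $u_1(x_n,t_n)\ge\delta$. We show that
  $w^\mu(x_n,t_n)\to\infty$ for every $\mu$. By Fatou's lemma, this
  contradicts \eqref{avg}. Fix $\mu$ and drop it from the notation.

  We first claim that $u_t(x,1)\ge|\nabla u(x,1)|$ for large $|x|$. Let
  $U$ solve the heat equation with the same datum as $u$. Then
  $e^{-Lt}U\le u\le e^{Lt}U$, where $L$ is a Lipschitz constant of $f$ on
  $[0,\sup u]$. Let $|z_j|\to\infty$ with $z_j/|z_j|\to\omega$, and put
  $\rho_j:=2/|z_j|$. The formula for the heat kernel and the compactness
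  of the support give
  \[
    \frac{U(z_j+\rho_jx,\,1+\rho_j^2t)}{U(z_j,1)}\to e^{t-\omega\cdot x}
    \qquad\text{locally uniformly in }\R^N\times\R .
  \]
  The functions $u(z_j+\rho_jx,1+\rho_j^2t)/U(z_j,1)$ are thus locally
  bounded. They solve equations of the form \eqref{main} whose
  nonlinearities vanish at zero and have Lipschitz constant at most
  $L\rho_j^2$. A subsequence converges in $C^{2,1}_{loc}$ to a caloric
  function $He^{t-\omega\cdot x}$ with $e^{-L}\le H\le e^L$. Since
  $H_t=\Delta H-2\omega\cdot\nabla H$ on $\R^N\times\R$, the Liouville
  theorem for the heat equation, applied in a moving frame, shows that
  $H$ is constant. Hence $\rho_ju_t(z_j,1)/|\nabla u(z_j,1)|\to1$, and
  the claim follows.

  Since $w(1)$ is positive and continuous, there is $\eps>0$ such that
  $w\ge\eps(\omega\cdot\nabla u-u_t)$ at $t=1$ for all unit vectors
  $\omega$. Both sides solve \eqref{lin}, so
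  \begin{equation}\label{dom}
    w\ge\eps\big(|\nabla u|-u_t\big)\qquad\text{for all }t\ge1 .
  \end{equation}
  Take any subsequence along which $u(x_n+\cdot,t_n)\to v$. Then
  $v(0)\ge\delta$, so by Lemma \ref{l:unst} $v$ is unstable and
  $\nabla v(y)\ne0$ for some $y$. By Lemma \ref{l:amp}, \eqref{dom} and
  \eqref{slow}, we have $\liminf w(x_n,t_n)\ge M\eps|\nabla v(y)|$ along
  this subsequence, for every $M$. Therefore $w(x_n,t_n)\to\infty$.
\end{proof}

\end{document}
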